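\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\wtau}{\tilde\tau}
\newcommand{\Mbar}{\overline{\mathfrak M}}
\newcommand{\ZGW}{{\bf Z}'_{\mathrm{GW}}}
\newcommand{\ZDT}{{\bf Z}'_{\mathrm{DT}}}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\title[A short proof of the Edidin-Qin theorem]
{A short proof of the Gromov-Witten and Donaldson-Thomas
correspondence of Edidin and Qin}
\author{Claude}
\date{Autonomous unpublished manuscript}


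\begin{abstract}
We give a short proof of the theorem of Edidin and Qin comparing the
Gromov-Witten and Donaldson-Thomas invariants of the product of an
elliptic curve and a surface. One change of variables in an integral
restricts both theories to the translation-invariant curves, and these
are counted directly.
\end{abstract}

\maketitle

\section{\bf Introduction}

Maulik, Nekrasov, Okounkov and Pandharipande \cite{MNOP1, MNOP2}
predicted that stable maps and ideal sheaves give equivalent counts of
curves in a smooth projective threefold. In its formulation with
stable pairs and primary insertions, the prediction has been proved by
Pardon \cite{Par} when the anticanonical class is nef. An early result
which needs no such positivity is due to Edidin and Qin \cite{EQ}, and
concerns trivial elliptic fibrations. The purpose of this paper is to
prove their theorem in a simpler way.

We work over $\mathbb C$. Homology and cohomology have rational
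coefficients unless stated otherwise, and those of a stack are those
of its coarse space. Let $X$ be a smooth projective threefold, let
$0 \ne \beta \in H_2(X;\Z)$, and let
$\gamma_1, \ldots, \gamma_r \in H^*(X)$. By multilinearity we may take
each $\gamma_j$ to be homogeneous, of degree $|\gamma_j|$. The reduced
partition functions $\ZGW$ and $\ZDT$ are recalled in
Subsects.~\ref{gw_inv} and~\ref{dt_inv}.

\begin{conjecture}
(\cite[Conjecture~3]{MNOP2}) With $\mathfrak d = -\int_\beta K_X$ and
$q = -e^{iu}$,
\begin{equation} \label{corr}
(-iu)^{\mathfrak d}\,
\ZGW\Big(X; u \,\Big|\, \prod_{j=1}^r \tau_0(\gamma_j)\Big)_\beta
= (-q)^{-\mathfrak d/2}\,
\ZDT\Big(X; q \,\Big|\, \prod_{j=1}^r \wtau_0(\gamma_j)\Big)_\beta .
\end{equation}
\end{conjecture}

\begin{theorem} \label{thm}
{\rm (\cite[Theorem~1.2]{EQ})} Let $X = E \times S$ be the product of
an elliptic curve and a smooth projective surface, with projection
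$f: X \to S$. The identity \eqref{corr} is true in each of the
following cases:
\begin{enumerate}
\item[\rm (a)] every $\gamma_j$ lies in $f^*H^*(S)$;
\item[\rm (b)] $\int_\beta K_X = 0$, and the $\gamma_j$ are arbitrary.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Propositions~\ref{prop_gw} and~\ref{prop_dt}, the two partition
functions are equal to the same constant. This constant is zero unless
$\beta$ is a multiple of the fiber class, and then $\mathfrak d = 0$.

(b) By the virtual dimensions, both sides vanish unless
$\sum_j |\gamma_j| = 2r$. If this equality holds and $r \ge 1$, then
some $\gamma_j$ has degree at most $2$. By \eqref{div_gw} and
\eqref{div_dt}, on both sides this insertion can be replaced by the
factor $\int_\beta \gamma_j$. Induction reduces us to $r = 0$, which
is covered by (a).
\end{proof}

\begin{corollary}
If $K_S$ is numerically trivial, then \eqref{corr} is true on
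$E \times S$ for all $\beta \ne 0$ and all insertions.
\end{corollary}

Propositions~\ref{prop_gw} and~\ref{prop_dt} allow arbitrary
descendents of classes from $S$, so they also recover the descendent
correspondence obtained in \cite{EQ}.

The main step is Lemma~\ref{key}. Let $M$ be a moduli space of either
theory, with $E$ acting by translation. The shear
$(t, m) \mapsto (t, t \cdot m)$ preserves $[E] \times [M]^\vir$,
because it comes from an automorphism of the constant family
$E \times X \to E$. Changing variables by this shear shows that, on
each connected component of $M$,
\[
(\text{degree of an orbit}) \cdot
(\text{integral of an invariant class}) = 0 .
\]
Thus only the pointwise fixed components contribute. They parametrize
unramified covers of fibers in one theory, and subschemes
$E \times \xi$ in the other.

The use of translations and the values of the invariants are due to
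\cite{EQ}; see also the account in \cite[Sect.~3]{GLSY}. The vanishing
in \cite{EQ} is a divisibility argument in integral equivariant
homology, for subgroups of $E$ of large prime order. The other
established method is to descend the virtual class to a quotient of
the moduli space. It is used for stable maps in \cite[Sect.~5.4]{OP}
and \cite[Sect.~3.3]{BOPY}, and for reduced stable pair invariants in
\cite{Obe}, following \cite{Gul}. Closest in spirit to Lemma~\ref{key}
is the work of K\c{e}dra \cite{Ked}, who obtains vanishing theorems
for Gromov-Witten invariants from the family over the sphere defined
by a loop of symplectomorphisms. Part (i) of the lemma is a form of
the classical rigidity lemma \cite[Sect.~4]{Mum}, and the count of
covers of $E$ by sublattices is classical too.

Our contribution is the shear argument and the economy it brings. It
needs no quotient, no equivariant homology, and no control of
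stabilizers or denominators. It shows that the fixed locus is open, so
no moduli space has to be described in its entirety. The remaining
steps are also shorter than in \cite{EQ}. The Donaldson-Thomas
obstruction bundle is given by the K\"unneth formula, and we use
neither nonsingular envelopes, nor the Gromov-Witten theory of $E$,
nor the degree-$0$ Donaldson-Thomas formula. Apart from the
foundations recalled below, the one input is G\"ottsche's formula
\cite{Got}, also used in \cite{EQ}, for the Euler characteristics of
the Hilbert schemes of points:
\begin{equation} \label{got}
\sum_{d \ge 0} \chi\big(S^{[d]}\big)\, v^d
= \prod_{m \ge 1} (1 - v^m)^{-\chi(S)} .
\end{equation}

\section{\bf Gromov-Witten theory}

\subsection{\bf Gromov-Witten invariants} \label{gw_inv}

For $\beta \ne 0$, let $\Mbar_{g,r}(X,\beta)$ be the stack of stable
maps with connected domain. Its coarse space is projective
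\cite[Theorem~1]{FP}, and its virtual dimension is $\mathfrak d + r$.
With the usual evaluation maps and cotangent classes, put
\[
\Big\langle \prod_{j=1}^r \tau_{k_j}(\gamma_j) \Big\rangle_{g,\beta}
= \int_{[\Mbar_{g,r}(X,\beta)]^\vir}
\prod_{j=1}^r \psi_j^{k_j}\, \ev_j^*\gamma_j .
\]
A prime denotes the same integral for possibly disconnected domains,
none of whose connected components is contracted. As in
\cite[Sect.~2.1]{MNOP2},
\[
\ZGW\Big(X; u \,\Big|\, \prod_{j=1}^r \tau_{k_j}(\gamma_j)\Big)_\beta
= \sum_{g \in \Z}
\Big\langle \prod_{j=1}^r \tau_{k_j}(\gamma_j) \Big\rangle'_{g,\beta}
\, u^{2g-2} .
\]
A primed invariant is a linear combination of products of connected
invariants of nonzero degrees, among which the insertions are
distributed. For $r = 0$ the relation is
\begin{equation} \label{exp}
1 + \sum_{\beta \ne 0} \ZGW(X; u)_\beta\, v^\beta
= \exp \sum_{\beta \ne 0} \sum_{g \ge 0}
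\langle\,\rangle_{g,\beta}\, u^{2g-2} v^\beta .
\end{equation}

The map forgetting a marked point is the universal curve. The virtual
class and the other primary insertions are pulled back along it
\cite{Beh}. Integration over its fibers gives the divisor equation
\begin{equation} \label{div_gw}
\Big\langle \tau_0(\gamma) \prod_j \tau_0(\gamma_j)
\Big\rangle'_{g,\beta}
= \Big(\int_\beta \gamma\Big)
\Big\langle \prod_j \tau_0(\gamma_j) \Big\rangle'_{g,\beta}
\qquad (|\gamma| \le 2),
\end{equation}
where $\int_\beta \gamma = 0$ if $|\gamma| < 2$.

We use two standard properties of the virtual class of
$M = \Mbar_{g,r}(X,\beta)$.
\begin{enumerate}
\item[(V1)] On a smooth connected component of $M$, it is the Euler
class of the obstruction bundle \cite[Proposition~5.6]{BF}.
\item[(V2)] Let $B$ be a smooth projective curve, and let $\Phi$ be an
automorphism of $B \times X$ over $B$ which preserves $\beta$ on every
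fiber. Then the induced automorphism of $B \times M$ preserves
$[B] \times [M]^\vir$.
\end{enumerate}
Property (V2) expresses that virtual classes are defined in families.
Indeed, $B \times M$ is the stack of stable maps to the fibers of
$\mathcal X = B \times X \to B$. Relative to the product of $B$ with
the stack of prestable curves, it has the perfect obstruction theory
$(R\pi_*\mu^*T_{\mathcal X/B})^\vee$, where $\pi$ is the universal
curve and $\mu$ the universal map \cite{Beh, BF}. This complex and its
map to the cotangent complex are constructed from $\mathcal X \to B$
without using a trivialization. So $\Phi$ induces an isomorphism of
obstruction theories, and preserves the virtual class. That class is
$[B] \times [M]^\vir$ by flat base change
\cite[Proposition~7.2]{BF}.

\subsection{\bf The computations}

\begin{notation} \label{nota}
Here and in Subsect.~\ref{dt_comp}, $X = E \times S$ is as in
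Theorem~\ref{thm}, and $\beta_0$ is the class of a fiber of $f$. The
group $E$ acts on $X$ by $t \cdot (e,s) = (t+e, s)$. Being connected,
it acts trivially on $H_2(X;\Z)$, and so it acts on each moduli space.
For any action $a: E \times M \to M$, write $p: E \times M \to M$ for
the projection and
\[
\sigma: E \times M \to E \times M, \qquad
\sigma(t,m) = (t, t \cdot m)
\]
for the shear, so that $a = p \circ \sigma$. We call
$\alpha \in H^*(M)$ {\it invariant} if $a^*\alpha = p^*\alpha$.
Invariant classes form a subring. The {\it fixed locus} $M^E$ is the
set of points of the coarse space fixed by all of $E$.
\end{notation}

The following lemma serves both theories.

\begin{lemma} \label{key}
Let $E$ act on a Deligne-Mumford stack $M$ with projective coarse
space.

{\rm (i)} The fixed locus $M^E$ is a union of connected components.

{\rm (ii)} Let $\nu \in H_*(M)$ satisfy
$\sigma_*([E] \times \nu) = [E] \times \nu$, and let $\alpha$ be
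invariant. Then every connected component outside $M^E$ contributes
zero to $\int_\nu \alpha$.
\end{lemma}

\begin{proof}
Since $E$ preserves each connected component, we may assume that $M$
is connected. Let $h$ be an ample class on the coarse space. The
number
\[
\delta = \int_{E \times \{m\}} a^*h
\]
does not depend on $m$. By ampleness, it is zero exactly when the
orbit of $m$ is a point. So all points are fixed if $\delta = 0$, and
none is fixed if $\delta \ne 0$. This proves (i).

As $M$ is connected, the degree-$0$ part of $\alpha \cap \nu$ is
$\int_\nu \alpha$ times the class of a point. Therefore
\[
\delta \int_\nu \alpha
= \int_{[E] \times \nu} a^*h \cdot p^*\alpha
= \int_{[E] \times \nu} \sigma^* p^*(h\alpha)
= \int_{[E] \times \nu} p^*(h\alpha)
= 0 .
\]
The second equality is the invariance of $\alpha$, the third is the
hypothesis on $\nu$, and the last holds because
$p_*([E] \times \nu) = 0$. This proves (ii).
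\end{proof}

The virtual class satisfies the hypothesis of (ii): apply (V2) with
$B = E$ and $\Phi(t,x) = (t, t \cdot x)$.

\begin{lemma} \label{fix_gw}
Let $\beta \ne 0$. The fixed locus of $\Mbar_{g,r}(X,\beta)$ is empty
unless $(g,r,\beta) = (1,0,d\beta_0)$ with $d \ge 1$. In that case its
virtual class has degree $\chi(S) \sum_{k \mid d} 1/k$.
\end{lemma}

\begin{proof}
Suppose that $\mu: C \to X$ is isomorphic to all its translates.
Consider the images of the marked points, of the nodes, and of the
zeros of $d\mu$. They form a finite subset of $X$, since a contracted
component has a single image point. This subset is stable under
translations, so it is empty. Hence $r = 0$, $C$ is smooth, and $\mu$
is an immersion. The curve $\mu(C)$ is also stable under translations,
so it is a fiber. Thus $\mu = (\rho, s)$, where $s \in S$ and
$\rho: C \to E$ is an unramified cover of some degree $d$. In
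particular $g = 1$ and $\beta = d\beta_0$. Conversely, such a map is
fixed: $\rho$ is an isogeny for a suitable origin of $C$, so the
translations of $E$ lift to $C$.

The covers $\rho$ are classified by the subgroups of index $d$ in
$\pi_1(E) = \Z^2$. There are $\sum_{m \mid d} m$ of these, and each
cover has $d$ automorphisms. By Lemma~\ref{key}~(i), the maps
$(\rho, s)$ with a given $\rho$ form a connected component $N$ of the
moduli stack, of dimension $2$. The normal bundle of $(\rho, s)$ is
$\mathcal O_C \otimes T_sS$. The tangent and obstruction spaces are
its $H^0$ and $H^1$, namely
\[
T_sS \qquad \text{and} \qquad H^1(C, \mathcal O_C) \otimes T_sS .
\]
So $N$ is smooth, the map $S \to N$ is \'etale of degree $d$, and the
obstruction bundle pulls back to
$H^1(C, \mathcal O_C) \otimes T_S \cong T_S$. By (V1), $N$ contributes
$\chi(S)/d$. The total is
$\chi(S) \sum_{m \mid d} m/d = \chi(S) \sum_{k \mid d} 1/k$.
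\end{proof}

\begin{proposition} \label{prop_gw}
For $\beta \ne 0$ and $\gamma_1, \ldots, \gamma_r \in f^*H^*(S)$,
\[
\ZGW\Big(X; u \,\Big|\, \prod_{j=1}^r \tau_{k_j}(\gamma_j)\Big)_\beta
= \begin{cases}
\chi\big(S^{[d]}\big) & \text{if } r = 0,\ \beta = d\beta_0,\ d \ge 1,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Translating a family of stable maps changes neither the family of
pointed curves nor its map to $S$. Hence the classes $\psi_j$ and
$\ev_j^*\gamma_j$ are invariant. By Lemmas~\ref{key}
and~\ref{fix_gw}, all connected invariants of nonzero degree with
insertions from $S$ vanish, apart from
$\langle\,\rangle_{1,d\beta_0} = \chi(S) \sum_{k \mid d} 1/k$. This
settles the case $r \ge 1$. For $r = 0$, the right side of \eqref{exp}
becomes
\[
\exp\Big( \chi(S) \sum_{m,k \ge 1} \frac{v^{mk\beta_0}}{k} \Big)
= \prod_{m \ge 1} \big(1 - v^{m\beta_0}\big)^{-\chi(S)} ,
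\]
and \eqref{got} gives the result.
\end{proof}

\section{\bf Donaldson-Thomas theory}

\subsection{\bf Donaldson-Thomas invariants} \label{dt_inv}

Let $X$ be a smooth projective threefold, and now allow $\beta = 0$.
Let $\mathfrak I = \mathfrak I_n(X,\beta)$ be the Hilbert scheme of
subschemes $Z \subset X$ of dimension at most $1$ with
$\chi(\mathcal O_Z) = n$ and $[Z] = \beta$. It is projective. Write
$\pi_1, \pi_2$ for the projections of $\mathfrak I \times X$ and
$\mathcal I$ for the universal ideal sheaf. The virtual class has
dimension $\mathfrak d$ \cite{Tho, MNOP2}. It is governed by the
complex
\[
\mathcal E = R\pi_{1*} R\sHom(\mathcal I, \mathcal I)_0 ,
\]
where the subscript denotes the trace-free part. The tangent and
obstruction spaces at a point are the $H^1$ and $H^2$ of the derived
fiber of $\mathcal E$.

Properties (V1) and (V2) hold for $M = \mathfrak I$, for the same
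reasons as before. In particular, $B \times \mathfrak I$ is the
relative Hilbert scheme of $\mathcal X = B \times X \to B$. Its
perfect obstruction theory over $B$ is given by the relative Atiyah
class of the universal sheaf \cite[Sect.~4]{HT}, and this construction
uses no trivialization of $\mathcal X$.

Integration along the fiber $X$ defines cohomology classes
\[
\wtau_k(\gamma)
= (-1)^{k+1}\, \pi_{1*}\big(\ch_{k+2}(\mathcal I) \cdot
\pi_2^*\gamma\big) \in H^{2k-2+|\gamma|}(\mathfrak I).
\]
No smoothness of $\mathfrak I$ is needed, since $\pi_{1*}$ is just
$\mathrm{id} \otimes \int_X$ on $H^*(\mathfrak I) \otimes H^*(X)$. By
the projection formula, the operators on homology used in
\cite{MNOP2, EQ} are the cap products with these classes. Thus
\[
{\bf Z}_{\mathrm{DT}}
\Big(X; q \,\Big|\, \prod_{j=1}^r \wtau_{k_j}(\gamma_j)\Big)_\beta
= \sum_{n \in \Z} q^n \int_{[\mathfrak I_n(X,\beta)]^\vir}
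\prod_{j=1}^r \wtau_{k_j}(\gamma_j),
\]
and $\ZDT$ is the quotient of this series by
${\bf Z}_{\mathrm{DT}}(X; q)_0$.

The counterpart of \eqref{div_gw} is
\begin{equation} \label{div_dt}
\wtau_0(\gamma) = \Big(\int_\beta \gamma\Big) \cdot 1
\qquad (|\gamma| \le 2).
\end{equation}
Indeed, for $|\gamma| < 2$ the left side has negative degree. For
$|\gamma| = 2$ it is a locally constant function, whose value at $Z$
is $-\int_X \ch_2(I_Z)\, \gamma = \int_\beta \gamma$.

\subsection{\bf The computations} \label{dt_comp}

We return to Notation~\ref{nota}. Recall that $S^{[d]}$ is smooth and
connected of dimension $2d$ \cite{Fog}. For $\xi \in S^{[d]}$, the
space $\mathrm{Ext}^1(I_\xi, I_\xi)_0$ is the tangent space at $\xi$.
The trace-free $\mathrm{Ext}^0$ and $\mathrm{Ext}^2$ vanish, by
$\sHom(I_\xi, I_\xi) = \mathcal O_S$ and Serre duality. In terms of
the universal ideal sheaf $\mathcal J$ and the projection
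$\phi: S^{[d]} \times S \to S^{[d]}$, the Kodaira-Spencer isomorphism
\cite[Sects.~4.5 and~10.2]{HL} therefore reads
\begin{equation} \label{ks}
R\phi_* R\sHom(\mathcal J, \mathcal J)_0 \cong T_{S^{[d]}}[-1].
\end{equation}

\begin{lemma} \label{fix_dt}
The fixed locus of $\mathfrak I_n(X,\beta)$ is empty unless
$(n,\beta) = (0, d\beta_0)$ with $d \ge 0$. In that case it is a
connected component, isomorphic to $S^{[d]}$ via
$\xi \mapsto E \times \xi$, and its obstruction bundle is
$T_{S^{[d]}}$.
\end{lemma}

\begin{proof}
Let $Z$ be fixed. Since $E$ is reduced, the orbit map
$E \to \mathfrak I$ is a constant morphism. So the family of
translates $\{(t,e,s) : (e-t, s) \in Z\}$ equals $E \times Z$ as a
subscheme of $E \times X$. Setting $e = 0$ gives $Z = E \times \xi$,
where $\xi = Z \cap (\{0\} \times S)$. As $\dim Z \le 1$, the scheme
$\xi$ has finite length $d$. Hence $\beta = d\beta_0$ and
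$n = d\,\chi(\mathcal O_E) = 0$.

Conversely, every $E \times \xi$ is fixed. Thus
$\iota: \xi \mapsto E \times \xi$ maps $S^{[d]}$ bijectively onto the
fixed locus. By Lemma~\ref{key}~(i), this locus is a connected
component $N$ of $\mathfrak I$, which we regard as an open subscheme.
The pullback of $\mathcal I$ to $S^{[d]} \times E \times S$ is the
pullback of $\mathcal J$. By the K\"unneth formula and \eqref{ks},
\[
L\iota^* \mathcal E
\cong T_{S^{[d]}}[-1] \otimes R\Gamma(E, \mathcal O_E)
\cong T_{S^{[d]}}[-1] \oplus T_{S^{[d]}}[-2].
\]
The first summand shows that the tangent spaces of $N$ have dimension
$2d = \dim N$. So $N$ is smooth, and the bijection
$\iota: S^{[d]} \to N$ is an isomorphism. The second summand gives the
obstruction bundle.
\end{proof}

\begin{proposition} \label{prop_dt}
For $\beta \ne 0$ and $\gamma_1, \ldots, \gamma_r \in f^*H^*(S)$,
\[
\ZDT\Big(X; q \,\Big|\, \prod_{j=1}^r \wtau_{k_j}(\gamma_j)\Big)_\beta
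= \begin{cases}
\chi\big(S^{[d]}\big) & \text{if } r = 0,\ \beta = d\beta_0,\ d \ge 1,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
We first compute ${\bf Z}_{\mathrm{DT}}$, allowing $\beta = 0$. The
automorphism
\[
(t, Z, x) \mapsto (t,\, t \cdot Z,\, t \cdot x)
\]
of $E \times \mathfrak I \times X$ covers $\sigma$. It preserves the
pullback of $\mathcal I$, the projection to $S$, and the orientation
of the fibers $X$. Integrating along these fibers gives
$\sigma^*p^*\wtau_{k_j}(\gamma_j) = p^*\wtau_{k_j}(\gamma_j)$, so the
insertions are invariant. By (V1), (V2) and Lemmas~\ref{key}
and~\ref{fix_dt}, the coefficient of $q^n$ vanishes unless
$(n,\beta) = (0, d\beta_0)$ with $d \ge 0$, and then it equals
\[
\int_{S^{[d]}} e\big(T_{S^{[d]}}\big)
\prod_{j=1}^r \iota^* \wtau_{k_j}(\gamma_j).
\]
On $S^{[d]} \times E \times S$, the class
$\ch_{k_j+2}(\mathcal I) \cdot \pi_2^*\gamma_j$ is pulled back from
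$S^{[d]} \times S$, so its integral along $E$ is zero. Hence
$\iota^* \wtau_{k_j}(\gamma_j) = 0$. The coefficient is therefore $0$
if $r \ge 1$, and $\chi\big(S^{[d]}\big)$ if $r = 0$.

Finally, the case $r = d = 0$ gives
${\bf Z}_{\mathrm{DT}}(X; q)_0 = 1$, so that
$\ZDT = {\bf Z}_{\mathrm{DT}}$.
\end{proof}

\end{document}
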